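\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbf{D}}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof of the realization of critical eigenvalues
for linear delay-differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Buono and LeBlanc proved that any $n$ positive, rationally independent
frequencies occur as critical frequencies of a scalar linear
delay-differential equation with $n$ delays. We give a short proof of
this theorem. Each delay is written as a large part plus a small
correction. The implicit function theorem then solves the problem on an
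open set of phases, and Kronecker's theorem chooses the large parts so
that their phases lie in this set. The coefficients obtained are
positive. With one further lemma, the argument also gives the version of
the theorem for characteristic equations with several factors, and shows
that its determinant hypothesis is unnecessary.
\end{abstract}

\section{Introduction and Background}

The dimension of the centre manifold at an equilibrium of a
delay-differential equation is the number of eigenvalues of the
linearization on the imaginary axis~\cite{HL}. To know which bifurcations
a class of models can undergo, one therefore needs to know which imaginary
eigenvalues the class allows. Faria and Magalh\~aes~\cite{FM} treat
realization questions of this kind for general retarded equations. Buono
and LeBlanc~\cite{BL} consider the scalar equation
\begin{equation}\label{dde}
\dot x(t)=\sum_{k=1}^n a_k\,x(t-\tau_k),
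\end{equation}
in which the number of delays is prescribed. Their main theorem says that
$n$ delays suffice to realize $\pm i\omega_1,\ldots,\pm i\omega_n$
whenever the $\omega_j$ are positive and rationally independent. The
question was later studied for certain systems by Giordano~\cite{G}.

The only earlier proof of the scalar theorem that we know of is the one
in~\cite{BL}. It replaces the $n^2$ products $\omega_j\tau_k$ by free
angles, and solves for the coefficients and for $n$ of these angles in
terms of the others. The resulting implicit function is differentiated and
used to construct a hypersurface in an $n$-torus. A determinant
computation shows that this hypersurface is transverse to a linear flow,
and the solutions come from its intersections with a dense orbit. For this
use of dense orbits, \cite{BL} refers to Choi and LeBlanc~\cite{CL}.

Our proof of Theorem~\ref{thm:main} writes $\tau_k=T_k+\sigma_k$, regards
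the phases $e^{-i\omega_jT_k}$ as parameters, and keeps the corrections
$\sigma_k$ among the unknowns. The equations can then be solved for
\emph{all} phases in an open set, and it remains only to note that a dense
set meets an open set. No angles are eliminated, the implicit function is
never differentiated, and no hypersurface or transversality argument is
needed.

Several ingredients are not new. Our base point is that of~\cite{BL}: the
matrix $S$ below is their matrix $\mathcal I$ with its rows reversed. The
derivative~\eqref{der} also appears there, in the proof of the openness
theorem, where it is used after existence has been established. Our
observation is that, once the delays are split, this derivative gives
existence directly. Approximating a chosen set of phases by Kronecker's
theorem and then correcting locally is a classical device in the study of
zeros of exponential polynomials; see for instance~\cite{AH,M}.

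The second main result of~\cite{BL} distributes the frequencies among
several factors of a characteristic equation, provided that a certain
determinant is nonzero. We prove it without this condition.

Section~\ref{sec:real} contains the complete proof of the main theorem and
of its openness property, followed by an example and the statement for
several factors. That statement is proved in Section~\ref{sec:proof}, and
Section~\ref{sec:concl} mentions what remains open. No result of~\cite{BL}
is used in the proofs.

\section{Realization theorems}\label{sec:real}

Let the $a_k$ be real. Substitution shows that the functions
$e^{\pm i\omega_jt}$, $j=1,\ldots,n$, solve~\eqref{dde} if and only if
\begin{equation}\label{char}
\sum_{k=1}^n a_k\,e^{-i\omega_j\tau_k}=i\omega_j,\qquad j=1,\ldots,n.
\end{equation}
We write $\omega=(\omega_1,\ldots,\omega_n)^T$ and $\Omega=\diag(\omega)$,
and we view $\C^n$ as a real vector space of dimension $2n$. Besides the
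implicit function theorem, we need only the following classical
fact~\cite[Theorem~444]{HW}.

\medskip\noindent
{\bf Kronecker's theorem.} {\it If the real numbers
$\omega_1,\ldots,\omega_n$ are linearly independent over $\mathbb Q$, then
the set $\{(e^{-i\omega_1T},\ldots,e^{-i\omega_nT}):T>1\}$ is dense in the
torus $\{z\in\C^n:|z_1|=\cdots=|z_n|=1\}$.}

\medskip
Here is the main theorem. It is \cite[Theorem~2.1]{BL}, with the added
conclusion that the coefficients are positive.

\begin{theorem}\label{thm:main}
Let $\omega_1,\ldots,\omega_n$ be positive and linearly independent over
$\mathbb Q$. There are delays $\tau_1,\ldots,\tau_n>0$ and coefficients
$a_1,\ldots,a_n>0$ for which $e^{\pm i\omega_jt}$ solves~\eqref{dde} for
every $j=1,\ldots,n$.
\end{theorem}

\begin{proof}
Order the frequencies so that $\omega_1<\cdots<\omega_n$. Let $S$ be the
$n\times n$ matrix with entries $1$ on and below the diagonal and $-1$
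above it. If $y=Sx$, then $2x_1=y_1+y_n$ and $2x_k=y_k-y_{k-1}$ for
$k\geq2$. Hence $S$ is invertible and $\hat a=S^{-1}\omega$ has positive
components.

For $a,\sigma\in\R^n$ and a complex $n\times n$ matrix $Z=(z_{jk})$,
define $F(a,\sigma,Z)\in\C^n$ by
\[
F_j(a,\sigma,Z)=\sum_{k=1}^n a_k\,z_{jk}\,e^{-i\omega_j\sigma_k}-i\omega_j .
\]
Then $F(\hat a,0,iS)=0$, and the derivative of $F$ with respect to
$(a,\sigma)$ at this point is
\begin{equation}\label{der}
(x,y)\longmapsto i\,Sx+\Omega S\diag(\hat a)\,y,\qquad x,y\in\R^n.
\end{equation}
This map is invertible, because $S$ and $\Omega S\diag(\hat a)$ are
invertible real matrices. By the implicit function theorem, $iS$ has a
neighbourhood $U$ such that for every $Z\in U$ the equation
$F(a,\sigma,Z)=0$ has a solution with $a_k>0$ and $|\sigma_k|<1$ for
all~$k$.

The entries of $iS$ have modulus one. Kronecker's theorem, applied to each
column, gives $T_1,\ldots,T_n>1$ such that
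$Z=(e^{-i\omega_jT_k})$ lies in $U$. For this $Z$, the equation
$F(a,\sigma,Z)=0$ is exactly~\eqref{char} with $\tau_k=T_k+\sigma_k>0$.
\end{proof}

The openness theorem \cite[Theorem~2.2]{BL} needs no further computation.

\begin{theorem}\label{thm:open}
Let $\omega$ be as in Theorem~\ref{thm:main}. On some neighbourhood of
$\omega$ in $\R^n$ there is a smooth map $\nu\mapsto(a(\nu),\tau(\nu))$,
with positive components, which solves~\eqref{char} with $\nu$ in place
of~$\omega$.
\end{theorem}

\begin{proof}
The solution $(a,\sigma)$ above depends continuously on $Z$. Before
choosing the $T_k$, shrink $U$ so that $D_{(a,\sigma)}F$ is invertible at
this solution for every $Z\in U$. When $Z=(e^{-i\omega_jT_k})$, this
derivative is the Jacobian of~\eqref{char} with respect to $(a,\tau)$. Now
apply the implicit function theorem to~\eqref{char}, with the frequencies
as parameters.
\end{proof}

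\begin{remark}\label{rem:res}
The independence hypothesis cannot simply be dropped. Suppose
that~\eqref{char} held for $n=2$ and $\omega=(1,3)^T$. Then $\sin t$ and
every product $\sin(t+c_1)\sin(t+c_2)\sin(t+c_3)$ would
solve~\eqref{dde}. We evaluate~\eqref{dde} at $t=0$ for three such
solutions. The solution $\sin t\,\sin(t+\tau_1)\sin(t+\tau_2)$ gives
$\sin\tau_1\sin\tau_2=0$, say $\sin\tau_1=0$. Then
$\sin t\,\cos t\,\sin(t+\tau_2)$ gives $\sin\tau_2=0$, and finally
$\sin t$ gives $1=0$.
\end{remark}

\subsection{Example: $\D_N$-symmetric rings}

Fix integers $d_1,\ldots,d_n$ and consider the ring of $N$ identical cells
\begin{equation}\label{ring}
\dot x_p(t)=\sum_{k=1}^n a_k\,
\bigl[x_{p+d_k}(t-\tau_k)+x_{p-d_k}(t-\tau_k)\bigr],\qquad p\in\Z/N\Z.
\end{equation}
Terms with $d_k=0$ describe the internal dynamics of a cell. For an
integer $q$, the wave $x_p(t)=e^{\lambda t+2\pi ipq/N}$ is a solution
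precisely when
\[
\lambda-\sum_{k=1}^n 2a_k\cos(2\pi qd_k/N)\,e^{-\lambda\tau_k}=0.
\]
The characteristic equation is thus a product of factors which share the
$a_k$ and $\tau_k$ but weight them differently. To place each $i\omega_j$
in a factor of our choice, we need a weighted form of~\eqref{char}.

\begin{theorem}\label{thm:main2}
Let $b_{jk}$, $1\leq j,k\leq n$, be nonzero real numbers, and let
$\omega_1,\ldots,\omega_n$ be positive and linearly independent over
$\mathbb Q$. There are $\tau_1,\ldots,\tau_n>0$ and
$a_1,\ldots,a_n\in\R$ such that
\begin{equation}\label{char2}
\sum_{k=1}^n a_k\,b_{jk}\,e^{-i\omega_j\tau_k}=i\omega_j,
\qquad j=1,\ldots,n.
\end{equation}
\end{theorem}

Taking as row $j$ of $(b_{jk})$ the weights of the factor to which
$\omega_j$ is assigned, we obtain \cite[Theorem~2.4]{BL} without its
hypothesis $\det\mathcal I_B\neq0$. (That statement is printed with
$e^{\lambda\tau_k}$ in place of $e^{-\lambda\tau_k}$. One passes between
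the two forms by conjugating~\eqref{char2} and replacing $a$ by $-a$.)

If $N$ is odd, then $\cos(2\pi m/N)\neq0$ for every integer $m$. In
an odd ring~\eqref{ring}, any $n$ positive, rationally independent
frequencies can therefore be realized with any prescribed wave numbers
$q_1,\ldots,q_n$.

\section{Proof of Theorem~\ref{thm:main2}}\label{sec:proof}

Only the choice of base point is different. In~\cite[Section~4]{BL} the
base coefficients are the components of $\mathcal I_B^{-1}\omega$, and
they are inferred to be nonzero from the independence of the $\omega_j$.
This is valid for rational weights, but not for all real ones. For
example, two factors with one frequency each can give
\[
\mathcal I_B=\begin{pmatrix}1&1\\ \sqrt2&1\end{pmatrix},\qquad
\omega=\begin{pmatrix}1\\ \sqrt2\end{pmatrix},\qquad
\mathcal I_B^{-1}\omega=\begin{pmatrix}1\\0\end{pmatrix}.
\]
The lemma below supplies a base point in every case.

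Call a complex $n\times n$ matrix $M$ \emph{nondegenerate} if the
real-linear map
\[
\R^n\times\R^n\longrightarrow\C^n,\qquad (x,y)\longmapsto Mx-i\Omega My,
\]
is invertible. This is an open condition, and every invertible real matrix
satisfies it. It is preserved when a column is multiplied by a nonzero
real number. Since diagonal matrices commute with $\Omega$, it is also
preserved when a row is multiplied by a nonzero complex number.

\begin{lemma}\label{lem:base}
Let the $b_{jk}$ be nonzero real numbers and let the $\omega_j$ be
positive. There are a nondegenerate matrix $M=(m_{jk})$ with
$|m_{jk}|=|b_{jk}|$ and a vector $a\in\R^n$ with no zero component such
that $|(Ma)_j|=\omega_j$ for all $j$.
\end{lemma}

\begin{proof}
For $n=1$ take $M=b_{11}$ and $a=\omega_1/b_{11}$. Suppose next that $n=2$
and $|b_{jk}|=\omega_j\beta_k$ for some $\beta_1,\beta_2>0$. Take
\[
M=\Omega M_0\diag(\beta_1,\beta_2),\qquad
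M_0=\begin{pmatrix}1&i\\1&-i\end{pmatrix},\qquad
a_k=\frac1{\sqrt2\,\beta_k}.
\]
The moduli are as required. The equation $M_0x=i\Omega M_0y$ reads
$x_1=-\omega_1y_2=\omega_2y_2$ and $x_2=\omega_1y_1=-\omega_2y_1$, which
forces $x=y=0$. So $M_0$ and $M$ are nondegenerate.

In all other cases, we first find an invertible real matrix $M$, with
$m_{jk}=\pm b_{jk}$, none of whose columns is a multiple of $\omega$. If
$n=2$, some column of $(|b_{jk}|)$ is not a multiple of $\omega$. Keep it,
and give opposite signs to the two entries of the other column. If
$n\geq3$, choose the columns one after another. At most half of the $2^n$
sign choices for a column lie in a given hyperplane, as one sees by
flipping a coordinate in which the normal vector is nonzero. At most two
choices are multiples of $\omega$. Since $2^{n-1}>2$, some choice is
neither in the span of the earlier columns nor a multiple of $\omega$.

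It follows that $a^*=M^{-1}\omega$ has at least two nonzero components.
For each $j$, the sum $\sum_k m_{jk}a^*_k=\omega_j$ then has at least two
nonzero terms, and these cannot all equal $\omega_j$. Choose an index
$k(j)$ whose term is neither $0$ nor $\omega_j$, and put
\[
u_j(a)=m_{j,k(j)}\,a_{k(j)},\qquad v_j(a)=(Ma)_j-u_j(a),\qquad
\delta_j(a)=\frac{(Ma)_j^2-\omega_j^2}{2\,u_j(a)\,v_j(a)}.
\]
Since $u_j(a^*)v_j(a^*)\neq0$, the function $\delta_j$ is continuous near
$a^*$, and $\delta_j(a^*)=0$.

As $M$ is invertible, every pattern of strict signs for the $n$ numbers
$(Ma)_j-\omega_j$ occurs on an open set having $a^*$ in its closure. Hence
there are points $a$ arbitrarily close to $a^*$, with no zero component,
at which all the $\delta_j(a)$ are positive. For such a point, define the
small angles $\varphi_j=\arccos(1-\delta_j(a))$. Then
\[
|u_je^{i\varphi_j}+v_j|^2=(u_j+v_j)^2-2u_jv_j(1-\cos\varphi_j)=\omega_j^2 .
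\]
Multiplying the entry $m_{j,k(j)}$ by $e^{i\varphi_j}$, for each $j$,
therefore gives a matrix with the required moduli. It tends to $M$ as
$a\to a^*$, so it is nondegenerate when $a$ is close enough to $a^*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main2}]
Let $M$ and $\hat a$ be the matrix and vector given by
Lemma~\ref{lem:base}. After multiplying the rows of $M$ by numbers of
modulus one, we may assume that $M\hat a=i\omega$. The matrix
$\hat Z=(m_{jk}/b_{jk})$ has entries of modulus one, and the map
\[
F_j(a,\sigma,Z)=\sum_{k=1}^n a_k\,b_{jk}\,z_{jk}\,
e^{-i\omega_j\sigma_k}-i\omega_j
\]
vanishes at $(\hat a,0,\hat Z)$. Its derivative there with respect to
$(a,\sigma)$ is
\[
(x,y)\longmapsto Mx-i\Omega M\diag(\hat a)\,y,
\]
which is invertible because $M$ is nondegenerate and no $\hat a_k$ is
zero. So $F=0$ has a solution with all $|\sigma_k|<1$ for every $Z$ near
$\hat Z$. By Kronecker's theorem, one such $Z$ has the form
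$(e^{-i\omega_jT_k})$ with all $T_k>1$. Then $a$ and
$\tau_k=T_k+\sigma_k>0$ solve~\eqref{char2}.
\end{proof}

\section{Conclusion}\label{sec:concl}

Splitting the delays reduces the theorem of Buono and LeBlanc to the
invertibility of the map~\eqref{der} and the density of an irrational flow
on a torus. The same reduction covers the openness theorem and
characteristic equations with several factors.

The argument gives no explicit bound on the delays and no information on
the other eigenvalues. In particular, it does not address the question
raised in~\cite{BL} of whether these can all have negative real part. By
Theorem~\ref{thm:open} and Remark~\ref{rem:res}, some resonant frequency
vectors can be realized with $n$ delays and others cannot. It would be
interesting to characterize those that can.

\end{document}
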